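\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fn{{\mathfrak n}}
\def\ocA{\bar{\mathcal A}}
\def\tZ{\widetilde{Z}}
\def\red{{\rm red}}
\def\Gr{{\rm Gr}}
\def\supp{{\rm supp}\,}
\def\ep{\varepsilon}

\begin{document}
\title{Spectrum of a subvariety via a log resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dimca, Maisonobe and Saito attached a spectrum to any subvariety of a
smooth variety, and compared its coefficients with the graded pieces of
the multiplier ideals. We give a short proof of their comparison theorem
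which needs neither the filtration $V$ nor transversal slices. We compute
the top Hodge piece on the fibers of the map from a log resolution to the
blow-up. This yields one exact formula, extending that of Budur for
hypersurfaces, from which the three parts of the theorem follow.
An example shows that a condition left implicit in the third part cannot
be omitted.
\end{abstract}
\maketitle

\bigskip\centerline{\bf Introduction}

\bigskip\noindent
The spectrum of a hypersurface singularity goes back to Steenbrink [15].
Budur [2] expressed its coefficients for the exponents in $(0,1]$ by means
of multiplier ideals, see also [4]. Dimca, Maisonobe and Saito [7] extended
the spectrum to any codimension, and obtained a partial analogue of
Budur's theorem. The aim of this note is a simpler proof of their result.

Let $Y$ be a connected smooth complex algebraic variety or complex manifold
of dimension $n$. Let $X\subset Y$ be defined by a nonzero coherent ideal
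$\cI_X$; it may be reducible or nonreduced. The normal cone
$\pi:N_XY\to X$ is the relative spectrum of
$\ocA=\bigoplus_{i\in\bN}\cI_X^i/\cI_X^{i+1}$. To a point $x\in X$ and an
irreducible component $\Lambda$ of $\pi^{-1}(x)$ one attaches the
nonreduced spectrum $\sum_{\alpha}m_{\Lambda,\alpha}t^{\alpha}$, see (1.1).

Fix $\beta\in(0,1]\cap\bQ$. The multiplier ideals [12] give a graded
$\ocA$-module
$$
\cM(\beta)=\bigoplus_{i\in\bN}\,
\cJ(Y,(\beta+i-\ep)X)\big/\cJ(Y,(\beta+i)X)\qquad(0<\ep\ll1).
$$
We view it as a sheaf on $N_XY$. Let $\tZ_{\beta}$ be its support, and
$\mu_{\Lambda,\beta}$ the dimension of its fiber at a general point of
$\Lambda$. If $E$ is an irreducible component of $N_XY$, write $E^0$ for
the set of its points lying on no other component, and put
$$
\tZ_{\beta,E}=\overline{\tZ_{\beta}\cap E^0},\qquad
Z_{\beta,E}=\pi(\tZ_{\beta,E}),\qquad d_{\beta,E}=\dim Z_{\beta,E}.
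$$

\medskip\noindent
{\bf Theorem~1} ([7], Theorem~1). {\it
{\rm (i)} For all $x$ and $\Lambda$ we have
$0\le m_{\Lambda,\beta}\le\mu_{\Lambda,\beta}$. Hence
$m_{\Lambda,\beta}=0$ whenever $\cM(\beta)_x=0$.

\smallskip\noindent
{\rm (ii)} The equality $m_{\Lambda,\beta}=\mu_{\Lambda,\beta}$ holds if
$\tZ_{\beta}\subset\Lambda$ near a general point of $\Lambda$.

\smallskip\noindent
{\rm (iii)} Let $x$ belong to a suitable nonempty Zariski-open subset of
$Z_{\beta,E}$, and let $\Lambda\subset E$. Then $m_{\Lambda,\beta+i}=0$
for all integers $i<d_{\beta,E}$, and
$$
m_{\Lambda,\beta+d_{\beta,E}}=(-1)^{d_{\beta,E}}\mu_{\Lambda,\beta},
$$
provided, for this last equality, that $\Lambda$ meets $E^0$.}

\medskip
The proviso in (iii) says that $E$ is the only component containing
$\Lambda$. It is not written in [7] (we refer throughout to the arXiv
version), but the reduction of (iii) to (ii) given there tacitly
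identifies $\tZ_{\beta}$ with $\tZ_{\beta,E}$ near a general point of
$\Lambda$. Without the proviso the equality is false, see (3.1).
The next theorem gives the correct value for every $\Lambda$.

Let $Z\subset X$ be a reduced irreducible closed subvariety of dimension
$d$. Using mixed multiplier ideals, put
$$
\cM_Z(\beta)=\bigoplus_{i\in\bN}\,
\cJ(Y,(\beta+i-\ep)X)\big/\cJ(Y,(\beta+i-\ep)X+\delta Z)
\qquad(0<\ep\ll\delta\ll1),
$$
and let $\mu^Z_{\Lambda,\beta}$ be the dimension of the fiber of this
$\ocA$-module at a general point of $\Lambda$.

\medskip\noindent
{\bf Theorem~2.} {\it For $x$ in a dense Zariski-open subset of $Z$, and
every irreducible component $\Lambda$ of $\pi^{-1}(x)$, we have
$m_{\Lambda,\beta+i}=0$ for all integers $i<d$, and
$$
(-1)^d\,m_{\Lambda,\beta+d}=\mu^Z_{\Lambda,\beta}\le\mu_{\Lambda,\beta}.
$$
Equality holds if $\tZ_{\beta}\subset\pi^{-1}(Z)$ near a general point of
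$\Lambda$.}

\medskip
Theorem~1 is obtained by taking for $Z$ a point or a component of
$Z_{\beta,E}$.

The proof in [7] rests on three substantial tools: the identification of
multiplier ideals with the Kashiwara--Malgrange filtration $V$ in
arbitrary codimension [3], the restriction of filtered
$\mathcal D$-modules by means of $V$, and the theorem on transversal
sections in [8]. We use none of them. Mixed Hodge modules, which are needed to
define the spectrum, enter only through their formal properties and the
Milnor fiber of a monomial. The other ingredients are the logarithmic
de Rham complex and the Kawamata--Viehweg vanishing theorem.

The closest earlier work is Budur's paper [2], which proves the formula of
Theorem~2 when $X$ is a hypersurface and $Z$ is a point. From it we take
the perturbation by $\delta Z$, the exact sequence in (2.2), and the idea
of finding the top Hodge piece stratum by stratum. (This is done there
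with the formula of Denef and Loeser [6] and cyclic covers; see [4],
Th.~4.3 for a version using $\mathcal D$-modules.) The map from a log
resolution to the blow-up was used by Van Proeyen and Veys [17] to compute
the zeta function of the Verdier monodromy. Statements close to (2.2)(i),
for the extended Rees algebra, are in [1], [9]. What we add is to run
Budur's argument in a family over the inverse image of $Z$ in the blow-up,
where generic smoothness does the work of transversal slices.

Section~1 recalls the definition of the spectrum and the standard results
that we quote. Section~2 contains the proofs, and Section~3 the example.

\bigskip\bigskip
\centerline{\bf 1. Spectrum and nearby cycles}

\bigskip
In this section we fix the definition and state four standard facts.

\medskip\noindent
{\bf 1.1.~Definition.}
Let $\cX$ be the deformation to the normal cone, that is, the relative
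spectrum of $\cO_Y[t,\cI_Xt^{-1}]$. Then $\{t=0\}=N_XY$ and
$\{t\ne0\}=Y\times\bC^*$. The Verdier specialization [18] is the
(unshifted) nearby cycle complex $\psi_t\bQ$. By [14] the cohomology of
its stalks carries a mixed Hodge structure, on which the semisimple part
of the monodromy acts. Put $\lambda=\exp(-2\pi i\beta)$, and denote
the $\lambda$-eigenspace by $\psi_{t,\lambda}\bC$. For $\xi\in N_XY$ put
$$
\chi^p(\xi)=\chi^p\big(H^{\bullet}(\psi_{t,\lambda}\bC)_{\xi}\big),
\quad\text{where}\quad
\chi^p(H^{\bullet})=\sum_k(-1)^k\dim\Gr_F^pH^k.
$$
With $n_{\Lambda}=n-\dim\Lambda$ and $\xi$ a general point of $\Lambda$,
the definition in [7], (1.2.1) reads
$$
m_{\Lambda,\beta+i}=(-1)^{n_{\Lambda}}\chi^{n_{\Lambda}-i}(\xi)
\qquad(i\in\bZ).
\leqno(1.1.1)
$$

\medskip\noindent
{\bf 1.2.~Standard facts.}
(a) {\it Base change and additivity} ([14], 2.14 and Section~4).
Let $\sigma$ be a projective morphism from a smooth $\cY$ to an open
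neighborhood of $\xi$ in $\cX$, which is an isomorphism over $\{t\ne0\}$.
Put $h=t\circ\sigma$. Partition the projective variety $\sigma^{-1}(\xi)$
into smooth locally closed subvarieties $S$ on which the sheaves
$\cH^k\psi_h\bQ$ are locally constant. Then
$$
\chi^p(\xi)=\sum_{S,k}\,(-1)^k
\chi^p\big(H_c^{\bullet}(S,\cH^k\psi_{h,\lambda}\bC)\big).
$$
(For the base change in the analytic case, compare [4], 5.5.)

\smallskip
(b) {\it Milnor fiber of a monomial} ([15], [6], Section~4).
Assume ${\rm div}\,h=\sum_ja_jD_j$ has simple normal crossings, and
consider the stratum of points lying on $D_j$ exactly for $j\in I$.
There the Milnor fiber is homotopy equivalent to a disjoint union of
$\gcd(a_j)_{j\in I}$ tori $(\bC^*)^{|I|-1}$, which the monodromy permutes
cyclically. On this stratum $\psi_{h,\lambda}\bC=0$ unless
$\beta a_j\in\bZ$ for all $j\in I$, and in that case
$$
\cH^k\psi_{h,\lambda}\bC=L(-k)^{\oplus\binom{|I|-1}{k}}.
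$$
Here $(-k)$ is the Tate twist, and $L$ is the local system of rank one,
finite order and type $(0,0)$ spanned by the local holomorphic branches of
$h^{\beta}$. (A branch $s$ corresponds to the locally constant function
$st^{-\beta}$ on the Milnor fiber.)

\smallskip
(c) {\it Logarithmic forms} ([5], [10], [16], in dual form).
Let $W$ be a smooth projective variety, $\partial W$ a divisor with simple
normal crossings, and $L$ a local system of rank one, finite order and
type $(0,0)$ on $W\setminus\partial W$. Let $\cL$ be its extension to a
line bundle on $W$ with a logarithmic connection having residues in
$(0,1]$. Then
$$
\Gr_F^pH_c^k(W\setminus\partial W,L)=
H^{k-p}\big(W,\Omega_W^p(\log\partial W)\otimes\cL\big).
$$

\smallskip
(d) {\it Relative Kawamata--Viehweg vanishing} ([11], Th.~1-2-3, and [13]
in the analytic case). Let $\sigma$ be a projective birational (or
bimeromorphic) morphism with smooth source $Y'$. If $\Delta$ is a
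$\bQ$-divisor with simple normal crossing support and $-\Delta$ is
$\sigma$-nef, then
$R^k\sigma_*\cO_{Y'}(K_{Y'}-\lfloor\Delta\rfloor)=0$ for $k>0$.

\bigskip\bigskip
\centerline{\bf 2. Proof of the theorems}

\bigskip
In this section we express both sides of Theorem~2 by one coherent sheaf
on the blow-up.

\medskip\noindent
{\bf 2.1.~Notation.}
Let $b:B\to Y$ be the blow-up of $\cI_X$, so that
$b^{-1}(X)={\rm Proj}\,\ocA$, and put $P=b^{-1}(Z)_{\red}$. Take a log
resolution $\rho:Y'\to Y$ of $\cI_X$ and $\cI_Z$ which is an isomorphism
outside $X$. It factors as
$$
Y'\overset{q}{\longrightarrow}B\overset{b}{\longrightarrow}Y.
$$
(In the analytic case $\rho$ is proper; its projectivity, the finiteness
of the set $J$ below and the choice of $\ep,\delta$ are understood locally
on $Y$.) Write
$$
\cI_X\cO_{Y'}=\cO(-D),\qquad\cI_Z\cO_{Y'}=\cO(-D'),\qquad
D=\sum_{j\in J}a_jD_j,
$$
and put
$$
J_{\beta}=\{j\mid\beta a_j\in\bZ\},\qquad
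J_Z=\{j\mid\rho(D_j)\subset Z\},\qquad D_I=\bigcap_{j\in I}D_j.
$$
Thus $q^{-1}(P)=\supp D'=\bigcup_{j\in J_Z}D_j$ as sets. Define
$$
A=K_{Y'/Y}+D_{\red}-\lceil\beta D\rceil,\qquad
G=\sum_{j\in J_{\beta}\cap J_Z}D_j,\qquad
G'=\sum_{j\in J_{\beta}\setminus J_Z}D_j,
$$
$$
\cF=q_*\cO_{G+G'}(A),\qquad\cQ=q_*\cO_G(A).
$$
Since $G$ is reduced and maps into $P$, the sheaf $\cQ$ is an
$\cO_P$-module. We write $\cF|_{\eta}$, $\cQ|_{\eta}$ for the fibers at a
point $\eta\in B$.

\medskip\noindent
{\bf 2.2.~Proposition.} {\it
{\rm (i)} The sheaves on ${\rm Proj}\,\ocA$ associated with $\cM(\beta)$
and $\cM_Z(\beta)$ are $\cF$ and $\cQ$, and $R^kq_*\cO_G(A)=0$ for $k>0$.

\smallskip\noindent
{\rm (ii)} The restriction $\cF\to\cQ$ is surjective. It is bijective on
any open set where $\supp\cF\subset P$.}

\medskip\noindent
{\it Proof.}
Comparing coefficients, we find for $0<\ep\ll\delta\ll1$
$$
\aligned
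A&=K_{Y'/Y}-\lfloor(\beta-\ep)D\rfloor,\\
A-G&=K_{Y'/Y}-\lfloor(\beta-\ep)D+\delta D'\rfloor,\\
A-G-G'&=K_{Y'/Y}-\lfloor\beta D\rfloor.
\endaligned
$$
The divisors $-D$ and $-D'$ are nef over $Y$, hence over $B$.
By (1.2)(d) the three corresponding line bundles have no higher direct
images under $\rho$ or $q$, even after twisting by
$\cO(-iD)=q^*\cO_B(i)$ with $i\ge0$. The same then holds for their
quotients $\cO_{G+G'}(A)$, $\cO_G(A)$ and $\cO_{G'}(A-G)$.
Since multiplier ideals are the direct images under $\rho$ of these
twisted line bundles, we get
$$
\bigoplus_{i\in\bN}b_*\cF(i)=\cM(\beta),\qquad
\bigoplus_{i\in\bN}b_*\cQ(i)=\cM_Z(\beta),
$$
which proves (i). We also get an exact sequence
$$
0\to q_*\cO_{G'}(A-G)\to\cF\to\cQ\to0.
$$
Where $\supp\cF\subset P$, a local section of the first term is a section
of a line bundle on $G'$ vanishing outside $q^{-1}(P)$. It is zero,
because $G'$ is reduced and $G'\cap q^{-1}(P)$ is nowhere dense in $G'$.
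This proves (ii).

\medskip
By generic smoothness there is a smooth dense Zariski-open subset
$U\subset P$ over which $q:D_I\to P$ is smooth for every $I$ meeting $J_Z$
(empty fibers being allowed).

\medskip\noindent
{\bf 2.3.~Proposition.} {\it
Let $\xi\in N_XY$ be a point outside the zero section whose image $\eta$ in
${\rm Proj}\,\ocA$ lies in $U$. Put $c=n-1-\dim_{\eta}U$. Then}
$$
\chi^p(\xi)=0\quad(p>c),\qquad\chi^c(\xi)=(-1)^c\dim\cQ|_{\eta}.
$$

\medskip\noindent
{\it Proof.}
Choose a local section $f$ of $\cI_X$ such that the function $z=f/t$ on
$\cX$ has value $1$ at $\xi$. Since
$$
\cO_Y[t,\cI_Xt^{-1}][z^{-1}]=\cO_Y[\cI_X/f][z,z^{-1}],
$$
the open set $\{z\ne0\}$ is $B_f\times\bC^*$, where $B_f$ is the chart of
$B$ on which $f$ generates $\cI_X\cO_B$. Here $\xi=(\eta,1)$.
We apply (1.2)(a) to $\sigma=q\times{\rm id}$ and $h=f/z$. The divisor of
$h$ is $D\times\bC^*$, and $\sigma^{-1}(\xi)=q^{-1}(\eta)\times\{1\}$.

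For $I$ meeting $J_Z$, let $W_I$ be the fiber of $D_I$ over $\eta$. By the
choice of $U$ it is smooth and projective of pure dimension $c+1-|I|$ (or
empty), and the $D_j$ with $j\notin I$ cut out on it a divisor
$\partial W_I$ with simple normal crossings. The sets
$W_I\setminus\partial W_I$ form a partition of $q^{-1}(\eta)$.
By (1.2)(b), only the strata indexed by
$$
\Sigma=\{I\subset J_{\beta}\mid I\cap J_Z\ne\emptyset\}
$$
contribute, and
$$
\chi^p(\xi)=\sum_{I\in\Sigma}\,\sum_{k=0}^{|I|-1}(-1)^k\binom{|I|-1}{k}\,
\chi^{p-k}\big(H_c^{\bullet}(W_I\setminus\partial W_I,L)\big).
$$
By (1.2)(c) a term vanishes unless $p-k\le c+1-|I|$. So nothing is left
for $p>c$. For $p=c$ only $k=|I|-1$ is left, and
$$
\chi^c(\xi)=(-1)^c\sum_{I\in\Sigma}
\chi\big(W_I,\omega_{W_I}(\partial W_I)\otimes\cL_I\big),
\leqno(2.3.1)
$$
where $\cL_I$ is the extension of $L$ to $W_I$ with residues in $(0,1]$.

Put $C_I=\sum_{j\in J_{\beta}\setminus I}D_j$. The branches of $f^{\beta}$
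are horizontal for the logarithmic connection
${\rm d}-\beta\,{\rm d}f/f$ on $\cO(-\lceil\beta D\rceil-C_I)$. Its residue
along $D_j$ is $0$ for $j\in I$, and lies in $(0,1]$ for $j\notin I$.
Hence this connection restricts to $W_I$, and gives $\cL_I$ there.
The normal bundle of the fiber $W_I$ in $D_I$ is trivial, and so is
$\rho^*\omega_Y|_{W_I}$. By adjunction, therefore,
$\omega_{W_I}(\partial W_I)\cong\cO_{W_I}(K_{Y'/Y}+D_{\red})$, and
$$
\omega_{W_I}(\partial W_I)\otimes\cL_I\cong\cO_{W_I}(A-C_I).
\leqno(2.3.2)
$$

Now filter $\cO_G$ by the ideals of the sets of points of $G$ lying on at
least $r$ of the $D_j$, $j\in J_{\beta}$, for $r=1,2,\dots$ The associated
graded sheaf is
$$
\bigoplus_{I\in\Sigma}\cO_{D_I}(-C_I).
$$
Indeed, in local coordinates with $D_j=\{y_j=0\}$, this amounts to sorting
the monomials by the set $I$ of those $j\in J_{\beta}$ for which $y_j$ does
not occur; a monomial is nonzero on $G$ exactly when $I\in\Sigma$.
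Each summand is flat over $U$. So $\cO_G(A)$ is flat over $U$, and by
(2.3.2) its Euler characteristic on the fiber over $\eta$ is the sum in
(2.3.1). As its higher direct images vanish by (2.2)(i), the theorem on
cohomology and base change shows that this Euler characteristic is
$\dim\cQ|_{\eta}$.

\medskip\noindent
{\bf 2.4.~Proof of Theorem~2.}
Since $b$ is surjective, $\Lambda$ is the cone over an irreducible
component $\Gamma$ of $b^{-1}(x)$. Apply the theorem on fiber dimensions to
the proper map $P\to Z$. It shows that, for $x$ in a dense Zariski-open
subset of $Z$ and every irreducible component $P'$ of $P$ meeting
$b^{-1}(x)$, the fiber of $P'$ over $x$ has pure dimension $\dim P'-d$,
while that of $P'\setminus U$ has smaller dimension. For such $x$ a
general point $\eta$ of $\Gamma$ lies in $U$, and
$\dim_{\eta}U=d+\dim\Lambda-1$. Thus $c=n_{\Lambda}-d$ in (2.3), and
(1.1.1) gives
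$$
m_{\Lambda,\beta+i}=0\quad(i<d),\qquad
m_{\Lambda,\beta+d}=(-1)^d\dim\cQ|_{\eta}.
$$
Outside the zero section, the sheaf on $N_XY$ defined by a graded module
is the pull-back of the associated sheaf on ${\rm Proj}\,\ocA$.
By (2.2)(i) we therefore have
$$
\mu^Z_{\Lambda,\beta}=\dim\cQ|_{\eta},\qquad
\mu_{\Lambda,\beta}=\dim\cF|_{\eta},
$$
and the condition on $\tZ_{\beta}$ means that $\supp\cF\subset P$ near
$\eta$. The remaining assertions are now (2.2)(ii).

\medskip\noindent
{\bf 2.5.~Proof of Theorem~1.}
For (i) and (ii), apply Theorem~2 to $Z=\{x\}$.

For (iii), note that $Z_{\beta,E}$ is a closed subvariety, being the image
of a closed cone. Apply Theorem~2 to an irreducible component $Z$ of it of
dimension $d_{\beta,E}$, and take $x$ outside the other components. This
gives the vanishing. If $\Lambda$ meets the open subset $E^0$ of $N_XY$,
then $\tZ_{\beta}=\tZ_{\beta,E}\subset\pi^{-1}(Z)$ near a general point of
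$\Lambda$, and the equality follows as well.

\bigskip\bigskip
\centerline{\bf 3. An example}

\bigskip
In this section, which is not needed for the proofs, we show that the
proviso in Theorem~1(iii) cannot be dropped.

\medskip\noindent
{\bf 3.1.~Example.}
Let $Y=\bC^3$ with coordinates $u,v,w$, and put
$$
g=u^2+v^3,\qquad\cI_X=(w,g)\cdot(w,vg)^6,\qquad\beta=5/6,\qquad Z=\{0\}.
$$
We shall find $E$ with $Z_{\beta,E}=\{0\}$, and a component
$\Lambda_2\subset E$ of $\pi^{-1}(0)$, such that
$$
m_{\Lambda_2,\beta}=1,\qquad\mu_{\Lambda_2,\beta}=2.
\leqno(3.1.1)
$$

Let $B_1$ be the blow-up of the cuspidal curve $C=\{w=g=0\}$. Its
exceptional divisor is $C\times\bP^1$. On the chart $w=gs$, with
coordinates $u,v,s$, the ideal $(w,vg)$ becomes $g\cdot(s,v)$. On the other
chart it becomes $(w)$. So $B$ is the blow-up of $B_1$ along the line
$\ell=\{s=v=0\}$, which meets $C\times\bP^1$ in a single point $o$.
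The inverse image of $C\times\bP^1$ in $B$ is irreducible, since it is a
Cartier divisor and the fiber over $o$ is only a curve. Let $E$ be the cone
over it. The other component of $N_XY$ is the cone over the inverse image
of $\ell$.

The fiber $b^{-1}(0)$ consists of the strict transform $\Gamma_1$ of
$\{0\}\times\bP^1$ and the fiber $\Gamma_2$ over $o$. The cones
$\Lambda_1,\Lambda_2$ over these curves both lie in $E$, but only
$\Lambda_1$ meets $E^0$. Near a general point of $\Gamma_k$ the variety $B$
is smooth, $u,v$ are part of a coordinate system, and $\Gamma_k$ is defined
by $\fn=(u,v)=\cI_Z\cO_B$. The ideal $\cI_X\cO_B$ is generated there by
$h_1=g^7$ if $k=1$, and by $h_2=g^7v^6$ if $k=2$. By the projection formula
we have locally
$$
\cF\cong\cJ(h_k^{\beta-\ep})/\cJ(h_k^{\beta}),\qquad
\cQ\cong\cJ(h_k^{\beta-\ep})/\cJ(h_k^{\beta-\ep}\fn^{\delta}).
$$

Along the three exceptional curves of the minimal embedded resolution of
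the cusp, the orders of $u$, $v$, $g$ and of the relative canonical divisor
are $(1,2,3)$, $(1,1,2)$, $(2,3,6)$ and $(1,2,4)$. Hence
$$
\cJ(g^{\beta-\ep})=\cO,\quad
\cJ(g^{\beta})=\cJ(g^{\beta-\ep}v^{1-\ep})=\fn,\quad
\cJ(g^{\beta-\ep}v^{1-\ep}\fn^{\delta})=(u,v^2).
$$
As $7\beta=5+\beta$ and $6\beta=5$, we obtain
$$
\cF\cong\cO/\fn\quad(k=1),\qquad
\cF\cong\fn/v\fn,\quad\cQ\cong\fn/(u,v^2)\quad(k=2).
$$
The case $k=2$ gives (3.1.1) by (2.4). The case $k=1$ shows that
$\Lambda_1\subset\tZ_{\beta,E}$, so that $0\in Z_{\beta,E}\subset C$.
Near $C\setminus\{0\}$, the ideal $\cI_X$ is the seventh power of the ideal
of a smooth curve. Its jumping coefficients lie in $\frac17\bZ$, so
$\cM(\beta)$ vanishes there. Thus $Z_{\beta,E}=\{0\}$ and $d_{\beta,E}=0$,
and the equality in Theorem~1(iii) fails for $\Lambda_2$.

\medskip\noindent
{\bf 3.2.~Remark.}
The inequality $m_{\Lambda_2,\beta}<2$ can be checked topologically. The
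orders of $h_2$ along the three exceptional curves are $20$, $27$, $54$.
Only the last is divisible by $6$, and its open stratum has Euler
characteristic $-1$. Since the Milnor fiber of $h_2$ is connected,
A'Campo's formula shows that the $\lambda$-eigenspace of its cohomology has
dimension $1$.

\end{document}
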